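# The Jacquet–Langlands correspondence without close local fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the local Jacquet–Langlands correspondence between $GL_n(F)$ and its inner forms by one argument valid in every characteristic. It uses no close local fields, no orthogonality relations for characters and no local integrability of characters. The trace formula gives an identity that holds for all pairs of matching functions, and we conclude by applying it to the Euler–Poincaré functions of the representations occurring in it.

**Résumé.** Nous démontrons la correspondance de Jacquet–Langlands locale en toute caractéristique, sans corps proches ni relations d'orthogonalité, en appliquant l'identité issue de la formule des traces à des fonctions d'Euler–Poincaré.

**Contents.** 1. Introduction. 2. Euler–Poincaré functions and inner forms of the linear group. 3. Level, conductor and finiteness. 4. Some consequences of the trace formula. 5. Proof of the correspondence. 6. Appendix. 7. Bibliography.

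## 1. Introduction

Let $F$ be a non-archimedean local field of any characteristic, and let $D$ be a central division algebra of dimension $d^2$ over $F$. Put
$$A=M_r(D),\qquad n=rd,\qquad G=GL_n(F),\qquad G'=A^\times,\qquad \varepsilon=(-1)^{n-r}.$$
We call an element of either group *regular* if its reduced characteristic polynomial is separable, and *elliptic* if that polynomial is separable and irreducible. For regular $g\in G$ and $g'\in G'$, the notation $g\leftrightarrow g'$ means that the two polynomials are equal. The character of a representation $\pi$ is written $\chi_\pi$, and $E^2(\cdot)$ denotes the set of classes of irreducible essentially square-integrable representations.

**Theorem 1.1.** *There is exactly one bijection $\mathbf C:E^2(G)\to E^2(G')$ such that $\chi_\pi(g)=\varepsilon\,\chi_{\mathbf C(\pi)}(g')$ for all $\pi$ and all $g\leftrightarrow g'$.*

This is due to Jacquet and Langlands for $n=2$ ([JL]). In characteristic zero it is due to Rogawski for $r=1$ ([Ro]) and to Deligne, Kazhdan and Vignéras in general ([DKV]). In non-zero characteristic it is due to Badulescu ([Ba2] for $r=1$, [Ba] in general).

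In [DKV] and [Ba], the trace formula gives $\chi_\pi=\varepsilon\sum a_j\chi_{\pi'_j}$ with positive integers $a_j$, and the orthogonality relations give $\sum a_j^2=1$. These relations are the obstacle in non-zero characteristic. Their usual proof needs the local integrability of characters, and [AGKS] reports a flaw in the published proofs of that property in non-zero characteristic. In [Ba] the relations for $G'$ are obtained from [Ba2] and [DKV], by lifting Hecke algebras, local factors and characteristic polynomials to a close field of characteristic zero.

Here is how we avoid them. The simple trace formula requires a function with elliptic support at only one place. If that place is an auxiliary one, we obtain
$$\operatorname{tr}\pi(f)=\varepsilon\sum a_j\operatorname{tr}\pi'_j(f')\tag{1.1}$$
for *all* $f,f'$ with matching regular orbital integrals, whatever their supports. A square-integrable $\tau$ has a pseudo-coefficient $\varphi_\tau$ whose regular orbital integrals are given by $\chi_\tau$ on elliptic elements and vanish elsewhere. The character identity contained in (1.1) therefore says that $\varphi_\pi$ matches $\varepsilon\sum a_j\varphi_{\pi'_j}$. Putting this pair back into (1.1) gives $1=\sum a_j^2$.

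Three points need attention.

- The sum must be finite. As in [Ba3], we bound the level by the conductor. A crude bound suffices, and we prove one directly.
- The $\pi'_j$ must be square-integrable. We use a shortened form of the Jacquet module argument of [DKV] and [Ba].
- Every square-integrable representation of either group must be reached. One computation with formal degrees handles both groups, so we need no separate globalization theorem and no separate treatment of $r=1$.

The global comparison is that of [DKV] and [Ba], and Lemmas 2.1 and 2.2 follow Kazhdan ([Ka]). Euler–Poincaré functions are due to Kottwitz ([Ko]) and to Schneider and Stuhler ([SS]), who computed their traces and elliptic orbital integrals; see also [BS]. The lattice argument of Section 3 is in the spirit of the theory of fundamental strata ([Bu]). What I have not seen elsewhere is the second use of (1.1) and the proof of Proposition 5.4.

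The results we quote are stated where they are needed, and all hold in every characteristic. The main one absent from [Ba] is the Schneider–Stuhler resolution.

Section 2 constructs the functions $\varphi_\tau$. Section 3 proves finiteness, Section 4 establishes (1.1), and Section 5 proves the theorem. The appendix gives short proofs of two published results, of Meyer and of Deligne, in the form in which we use them.

## 2. Euler–Poincaré functions and inner forms of the linear group

The case $n=1$ is trivial, so we assume $n\ge2$. The case $D=F$ is allowed, so statements about $G'$ also apply to $G$.

### 2.1. Preliminaries on local harmonic analysis

Fix a uniformizer $\varpi$ of $F$ and put $\nu=\operatorname{val}\circ\operatorname{Nrd}$. Let $\bar G'=G'/\varpi^{\mathbb Z}$, and let $\mathcal E(G')\subset E^2(G')$ consist of the representations trivial on $\varpi$. Every element of $E^2(G')$ has an unramified twist in $\mathcal E(G')$.

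Write $H(G')=C_c^\infty(G')$. We identify $H(\bar G')$ with the space of functions in $H(G')$ supported in the fundamental domain $\{0\le\nu<n\}$. This does not change their traces in representations of $\bar G'$. Normalized induction and Jacquet functors are written $i_P$ and $r_P$. A representation $i_P\tau$, with $P\ne G'$ and $\tau$ of finite length, is called *properly induced*.

For regular $g$, let $\Phi(f;g)$ be the orbital integral of $f$. The measure on the centralizer $F[g]^\times$ gives volume $1$ to its maximal compact subgroup. We say that $f\in H(G)$ and $f'\in H(G')$ *match* if $\Phi(f;g)=\Phi(f';g')$ whenever $g\leftrightarrow g'$, and $\Phi(f;g)=0$ for every regular $g$ that corresponds to no $g'$. Nothing is required of the supports, or at singular elements.

We use the following standard facts.

**(L1)** ([HC], [DKV].) Characters and orbital integrals are locally constant on the regular set. If $\Omega$ is a compact set of elliptic elements, the set of $x$ for which $x^{-1}\Omega x$ meets a given compact set is compact modulo the centre.

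Every $f'$ with regular (resp. elliptic) support matches some $f$ with regular (resp. elliptic) support. For such a pair, Weyl's integration formula gives $\int f\theta=\int f'\theta'$ whenever $\theta,\theta'$ are locally constant class functions on the regular sets that agree on corresponding elements.

If $r=1$, irreducible characters are locally constant on all of $G'$. They are therefore linearly independent on the elliptic set, which is dense.

**(L2)** (Parabolic descent.) For $P=MN$, the constant term $f^P\in H(M)$ satisfies $\operatorname{tr}i_P\tau(f)=\operatorname{tr}\tau(f^P)$. If $g\in M$ is regular in $G'$, then $\Phi(f;g)$ is a multiple of $\Phi(f^P;g)$. If $f$ has elliptic support and $P\neq G'$, then $f^P=0$.

**(L3)** ([Ca1, Theorem 5.2], [Ca2, Theorem 4.4.6].) Let $P=MN$ be standard, with $p$ blocks. Let $Z_M=(F^\times)^p$ be the centre of $M$, and put $Z_M^+=\{z:|z_1|\le\dots\le|z_p|\}$. The *exponents* along $P$ of a representation $V$ of finite length are the central characters of the constituents of $r_PV$.

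If all blocks of $m\in M$ are elliptic, there is a $z_0\in Z_M$, depending only on their characteristic polynomials, such that for all $z\in z_0Z_M^+$ the element $zm$ is regular and
$$\chi_V(zm)=\delta_P^{1/2}(zm)\,\chi_{r_PV}(zm).$$
An irreducible $V$ with unitary central character is square-integrable if and only if $|\xi(z)|<1$ for all $P$, all exponents $\xi$ along $P$, and all $z\in Z_M^+$ with $|z_1|<|z_p|$.

**(L4)** (Harish-Chandra; see [Wa, VIII.1].) Up to unramified twist, only finitely many elements of $E^2(G')$ have a non-zero vector fixed by a given compact open subgroup. If $f\in H(\bar G')$ has trace zero in all properly induced representations, the Plancherel formula reads
$$f(1)=\sum_{\tau\in\mathcal E(G')}\deg(\tau)\operatorname{tr}\tau(f),$$
where $\deg(\tau)>0$ is the formal degree.

**(L5)** ([Ze, §9].) An irreducible generic representation of $G$ is essentially square-integrable or properly induced. In the Grothendieck group, the Steinberg representation $\mathrm{St}$ equals $(-1)^{n-1}\mathbf 1$ modulo properly induced representations. In particular $\chi_{\mathrm{St}}=(-1)^{n-1}$ on elliptic elements.

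### 2.2. Preliminaries on global division algebras

Fix a global field $k$ with adele ring $\mathbb A$, a place $v$ with $k_v=F$, and further distinct finite places $u,w_1,\dots,w_n$. These choices do not depend on $A$.

Write the invariant of $A$ as $-t/n$ with $1\le t\le n$. Put $T=\{w_1,\dots,w_t\}$ and $S=T\cup\{v\}$. Let $B$ be the central simple $k$-algebra of degree $n$ with $B_v=A$, with invariant $1/n$ at each $w\in T$, and split outside $S$. The $B_w$ for $w\in T$ are division algebras, and hence so is $B$.

We have $r=\gcd(t,n)$. So $r$ is odd if $n$ is odd, and $r\equiv t \pmod 2$ if $n$ is even. In both cases
$$(-1)^{(n-1)t}=\varepsilon.\tag{2.1}$$

Write $G_x=GL_n(k_x)$ and $G'_x=B_x^\times$. For $x\notin S$ we identify these groups and their measures. Regard $\varpi$ as an idele concentrated at $v$. The quotient $B^\times\varpi^{\mathbb Z}\backslash B^\times(\mathbb A)$ is compact. The representation $R'$ on its $L^2$-space therefore satisfies
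$$\operatorname{tr}R'(\tilde f)=\sum_{\beta}\sum_{j\in\mathbb Z}\operatorname{vol}\big(B_\beta^\times\varpi^{\mathbb Z}\backslash B_\beta^\times(\mathbb A)\big)\,\Phi(\tilde f;\beta\varpi^j).\tag{2.2}$$
Here $\beta$ runs over the conjugacy classes of $B^\times$, and $B_\beta$ is the centralizer of $\beta$.

**Lemma 2.1.** *Let $\tilde f=\bigotimes f_x$, let $\beta_0\in B^\times$, and let $y\notin S\cup\{u\}$ be a finite place. If $f_y$ is cut down to a small enough neighbourhood of $\beta_0$, only the class of $\beta_0$ contributes to (2.2).*

**Proof.** The product formula bounds $j$ in the non-zero terms. The characteristic polynomials of the contributing $\beta$ then lie in the intersection of $k^n$ with a compact subset of $\mathbb A^n$, which is finite. Shrinking the support of $f_y$ excludes all of them except that of $\beta_0$. By the Skolem–Noether theorem, this polynomial determines the class. ∎

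**Lemma 2.2.** *If $f\in H(G')$ has trace zero in every irreducible representation, its regular orbital integrals vanish. The same holds on a product of two such groups.*

**Proof.** By density and (L1), it suffices to consider a regular $\beta_0\in B^\times$. The hypothesis applies to all unramified twists of a representation, so it still holds after cutting $f$ down to $\{\nu=\nu(\beta_0)\}$.

Take $f_v=f$. Elsewhere take $f_x\ge0$ with $f_x(\beta_0)>0$, and apply Lemma 2.1. The left side of (2.2) is zero, and the right side is a positive multiple of $\Phi(f;\beta_0)$.

For a product, apply this to one variable at a time. ∎

### 2.3. The construction

For representations $V,W$ of $\bar G'$ of finite length, put
$$EP(V,W)=\sum_i(-1)^i\dim\operatorname{Ext}^i_{\bar G'}(V,W).$$
The resolution below shows that this is finite. If $V$ and $W$ are irreducible with different cuspidal supports, the Bernstein centre ([Be]) separates them, so all the $\operatorname{Ext}^i$ vanish.

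**Theorem 2.3** (Meyer, [Me]). *For $\tau,\tau'\in\mathcal E(G')$, the number $EP(\tau,\tau')$ is $1$ if $\tau=\tau'$ and $0$ otherwise.*

A short algebraic proof is given in 6.1.

Let $X$ be the reduced building of $G'$, a simplicial complex of dimension $r-1$. The stabilizer $G_\sigma\subset\bar G'$ of a simplex $\sigma$ is compact and open. For each integer $e\geq 0$, Schneider and Stuhler define compact open subgroups $U_\sigma$. They satisfy $gU_\sigma g^{-1}=U_{g\sigma}$, grow with $\sigma$, and shrink to $1$ as $e\to\infty$.

Given $V$, choose $e$ so large that $V=\sum_xV^{U_x}$, the sum being over the vertices of $X$. Let $V_\sigma$ be $V^{U_\sigma}$ twisted by the orientation character of $G_\sigma$. For a subcomplex $\Sigma$, the spaces
$$C_i(\Sigma)=\bigoplus_{\sigma\subset\Sigma,\ \dim\sigma=i}V_\sigma$$
form a chain complex. We quote the following ([SS, II.3.1] for $\Sigma=X$, [MS, Theorem 2.4] in general).

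**(L6)** If $\Sigma$ is convex, $C_\bullet(\Sigma)$ is a resolution of $V(\Sigma)=\sum_{x\in\Sigma}V^{U_x}$.

Define $\varphi_V\in H(\bar G')$ by the following sum over representatives of the orbits of simplices:
$$\varphi_V(g)=\sum_{\sigma}\frac{(-1)^{\dim\sigma}}{\operatorname{vol}G_\sigma}\,\mathbf 1_{G_\sigma}(g)\operatorname{tr}(g^{-1}\mid V_\sigma).$$

**Theorem 2.4.**

*a) For $W$ a representation of $\bar G'$ of finite length, $\operatorname{tr}W(\varphi_V)=EP(V,W)=EP(W,V)$.*

*b) The function $\varphi_V$ has trace zero in every properly induced representation of $G'$. In particular,*
$$\varphi_V(1)=\sum_{\tau\in\mathcal E(G')}\deg(\tau)\,EP(V,\tau).\tag{2.3}$$

*c) If $g$ is elliptic and $0\le\nu(g)<n$, then*
$$\Phi(\varphi_V;g)=\operatorname{vol}(F[g]^\times/\varpi^{\mathbb Z})^{-1}\chi_V(g^{-1}).$$
*All other regular orbital integrals of $\varphi_V$ vanish.*

**Proof.** a) The terms of $C_\bullet(X)$ are sums of representations compactly induced from the $V_\sigma$, so they are projective. Hence
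$$EP(V,W)=\sum_\sigma(-1)^{\dim\sigma}\dim\operatorname{Hom}_{G_\sigma}(V_\sigma,W^{U_\sigma}).$$
This equals $\operatorname{tr}W(\varphi_V)$ by the character theory of compact groups. If $e$ is large enough for both $V$ and $W$, the expression is symmetric in them.

b) It suffices to treat $i_P\tau$ with $\tau$ irreducible and $M=G'_1\times G'_2$. Let $n_i$ and $\nu_i$ be the degree and the function $\nu$ of $G'_i$.

Suppose first that $\varpi$ acts trivially on $\tau$. It then acts trivially on $\tau_z=\tau\otimes z^{n_2\nu_1-n_1\nu_2}$ for all $z\in\mathbb C^\times$. By (L2), the trace of $\varphi_V$ in $i_P\tau_z$ is a Laurent polynomial in $z$. For $|z|$ large, $i_P\tau_z$ shares no cuspidal support with $V$, so this trace vanishes by a). It therefore vanishes identically.

For general $\tau$, the trace of $\varphi_V$ in $i_P\tau\otimes z^\nu$ is a polynomial in $z$ of degree less than $n$. It vanishes at the $n$ values of $z$ for which $\varpi$ acts trivially, so it is zero. Formula (2.3) now follows from (L4).

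c) A regular non-elliptic element is conjugate into some $M=G'_1\times G'_2$. By b) and (L2), all irreducible traces of $\varphi_V^P$ vanish. Lemma 2.2 and (L2) then show that the orbital integral vanishes.

Let $g$ be elliptic with $0\le\nu(g)<n$. It is compact modulo the centre, so it normalizes arbitrarily small compact open subgroups $K$. Choose $K$ so that $gK$ consists of elliptic elements, and so that both $\chi_V(h^{-1})$ and
$$\lambda(h)=\int_{\bar G'}\varphi_V(x^{-1}hx)\,dx=\sum_{\sigma\subset X,\ h\sigma=\sigma}(-1)^{\dim\sigma}\operatorname{tr}(h^{-1}\mid V_\sigma)$$
are constant for $h\in gK$.

By the compactness statement in (L1), only finitely many simplices are stable under some element of $gK$. Choose a finite convex subcomplex $\Sigma$ that contains them, is stable under $g$ and $K$, and satisfies $V(\Sigma)\supset V^K$. The convex hull of a large finite stable subcomplex will do.

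By (L6) and the Hopf trace formula, $\lambda(h)=\operatorname{tr}(h^{-1}\mid V(\Sigma))$ for $h\in gK$. Averaging over $gK$ gives
$$\lambda(g)=\operatorname{tr}(g^{-1}\mid V^K)=\chi_V(g^{-1}).$$
Finally, $\lambda(g)=\operatorname{vol}(F[g]^\times/\varpi^{\mathbb Z})\,\Phi(\varphi_V;g)$. ∎

## 3. Level, conductor and finiteness

Let $\psi$ be a non-trivial additive character of $F$. For irreducible $\pi$, let $\gamma(s,\pi)$ be the factor denoted $\epsilon'(s,\pi,\psi)$ in [GJ]. We use the following results of [GJ] (§§3, 4, 7 and Theorem 13.8).

**(Z1)** The factor $\gamma(s,\pi)$ is a non-zero rational function of $q^{-s}$, where $q$ is the cardinality of the residue field. For $\Psi\in C_c^\infty(A)$ and a coefficient $c$ of $\pi$,
$$\int_{G'}\hat\Psi(g)c(g^{-1})|\operatorname{Nrd}g|^{\frac{n+1}2-s}dg=\varepsilon\,\gamma(s,\pi)\int_{G'}\Psi(g)c(g)|\operatorname{Nrd}g|^{s+\frac{n-1}2}dg$$
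as rational functions. The left side converges for $\operatorname{Re}s\ll0$. Replacing $\psi(x)$ by $\psi(ax)$ multiplies $\gamma$ by $\omega_\pi(a)|a|^{n(s-1/2)}$, where $\omega_\pi$ is the central character.

**(Z2)** The $\gamma$-factor of $\pi$ is the product of those of the factors of its cuspidal support. For a character $\eta$ of $F^\times$, the representation $\mathrm{St}(\eta)=\mathrm{St}\otimes(\eta\circ\det)$ has the same $\gamma$-factor as the character $\eta\circ\operatorname{Nrd}$ of a division algebra of degree $n$.

**(Z3)** (Global functional equation.) Let $\Pi$ be a cuspidal automorphic representation of $GL_n(\mathbb A)$, or an automorphic representation of $B^\times(\mathbb A)$ that is not a character. For a fixed global additive character, $\prod_{x\in S}\gamma(s,\Pi_x)$ is determined by the components of $\Pi$ outside $S$, by the same formula for both groups.

Put $\mathfrak A=M_r(O_D)$ and $K_l=1+\varpi^l\mathfrak A$. The *level* $\ell(\pi)$ is the least $l\ge1$ with $\pi^{K_l}\neq0$. In place of the conductor we use the degree $m(\pi)$ of $\gamma(s,\pi)$ in $q^{-s}$, that is, the degree of its numerator minus that of its denominator.

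**Theorem 3.1.** *There is a constant $C$, depending only on $A$ and $\psi$, such that $\ell(\pi)\le m(\pi)+C$ for every irreducible $\pi$.*

**Proof.** Changing $\psi$ shifts $m$ by a constant, so we may take $\psi$ trivial on $O_F$ but not on $\varpi^{-1}O_F$. The dual lattice $\mathfrak A^*$ of $\mathfrak A$ for the pairing $\psi(\operatorname{Trd}(xy))$ then lies in $\varpi^{-1}\mathfrak A$.

Embed $\pi$ in $i_P(\tau_1\otimes\dots\otimes\tau_p)$ with the $\tau_i$ cuspidal. Jacquet's lemma gives $\ell(\pi)\le\max\ell(\tau_i)\le\sum\ell(\tau_i)$, and (Z2) gives $m(\pi)=\sum m(\tau_i)$. So we may assume that $\pi$ is cuspidal. Since $m$ is invariant under unramified twists, (L4) also lets us assume that $l=\ell(\pi)\ge4n$.

Put $j=\lceil l/2\rceil$. The group $K_j/K_l$ is isomorphic to $\varpi^j\mathfrak A/\varpi^l\mathfrak A$. So there are a vector $\zeta\ne0$ and a coset $\mathfrak B\in\varpi^{-l}\mathfrak A^*/\varpi^{-j}\mathfrak A^*$ with
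$$\pi(1+x)\zeta=\psi(\operatorname{Trd}(bx))\,\zeta\qquad(x\in\varpi^j\mathfrak A,\ b\in\mathfrak B).$$

*Every $b\in\mathfrak B$ has an eigenvalue of valuation less than $1-l$.* Suppose not. Then $y=\varpi^{l-1}b\in\varpi^{-2}\mathfrak A$ has its characteristic polynomial in $O_F[X]$. With $L=O_D^r$, the lattice
$$L'=L+yL+\dots+y^{n-1}L$$
is stable under $y$, and $L\subset L'\subset\varpi^{2-2n}L$. Hence $\mathfrak A'=\operatorname{End}_{O_D}(L')$ contains $y$ and lies in $\varpi^{2-2n}\mathfrak A$. As $l\ge 4n$, we get $\varpi^{l-1}\mathfrak A'\subset\varpi^j\mathfrak A$. Moreover
$$\operatorname{Trd}(b\varpi^{l-1}\mathfrak A')=\operatorname{Trd}(y\mathfrak A')\subset O_F.$$
So $\zeta$ is fixed by $1+\varpi^{l-1}\mathfrak A'$, which is conjugate to $K_{l-1}$. This contradicts the definition of $l$.

Now put $\Psi(1+x)=\psi(-\operatorname{Trd}(bx))$ for $x\in\varpi^j\mathfrak A$, and $\Psi=0$ outside $K_j$. Then $\operatorname{tr}\pi(\Psi)\ne0$, and $\hat\Psi$ is supported in $\mathfrak B$. Sum (Z1) over dual bases of the vectors fixed by a small subgroup. This gives
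$$\varepsilon\,\gamma(s,\pi)\operatorname{tr}\pi(\Psi)=\sum_iq^{\,i(s-\frac{n+1}2)}\operatorname{tr}\check\pi(\hat\Psi\,\mathbf 1_{\nu=i}).$$

By Deligne's theorem ([De]; see 6.2), the distribution $\operatorname{tr}\check\pi$ is supported on the elements whose eigenvalues all have the same valuation. Such an element of $\mathfrak B$ has $\nu<n(1-l)$. So only the terms with $-i>n(l-1)$ survive, and $m(\pi)>n(l-1)\geq l-1$. ∎

Let $\Pi^S$ be an irreducible unitary representation of $GL_n(\mathbb A^S)$ whose component at $u$ is cuspidal. Let $\mathcal M'$ be its multiplicity space in $R'$, viewed as a smooth representation of $G'_S=\prod_{x\in S}G'_x$.

**Theorem 3.2.** *The representation $\mathcal M'$ is a finite direct sum of irreducible representations.*

**Proof.** Let $\bigotimes_{x\in S}\pi'_x$ occur in $\mathcal M'$. Letting $\operatorname{Re}s\to-\infty$ in (Z3) shows that $\sum_{x\in S}m(\pi'_x)\log q_x$ depends only on $\Pi^S$. By Theorem 3.1, the sum $\sum\ell(\pi'_x)\log q_x$ is bounded, and hence so is each level.

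The corresponding subrepresentations of $R'$ thus have the same archimedean components, if any, and have non-zero vectors fixed by one compact open subgroup of the finite adelic group. The adelic quotient is compact, so there are only finitely many of them, counted with multiplicity. ∎

## 4. Some consequences of the trace formula

Let $R$ be the representation on the cuspidal part of $L^2(GL_n(k)\varpi^{\mathbb Z}\backslash GL_n(\mathbb A))$, and let $\mathcal M$ be the multiplicity space of $\Pi^S$ in $R$. We call $f_u\in H(G_u)$ a *supercusp form* if it lies in the ideal attached to a cuspidal Bernstein component. We quote three facts.

**(G1)** (Simple trace formula; [DKV, A.1], [He].) Suppose that $f_u$ is a supercusp form and that some $f_x$ with $x\in S$ has elliptic support. Then $\operatorname{tr}R(\bigotimes f_x)$ is given by the analogue of (2.2), summed over the classes in $GL_n(k)$ with irreducible separable characteristic polynomial.

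**(G2)** (Strong multiplicity one; [Sh], [PS].) The representation $\mathcal M$ is either zero, or irreducible with generic components.

**(G3)** ([LL, Lemma 6.1].) Let the $\tau_i$ be pairwise inequivalent irreducible unitary representations of $GL_n(\mathbb A^S)$. If $\sum c_i\operatorname{tr}\tau_i(f^S)$ converges absolutely to $0$ for every test function $f^S$, then all the $c_i$ vanish.

By weak approximation, $\Pi^S$ determines the central character of any automorphic representation extending it. So all constituents of $\mathcal M$ and $\mathcal M'$ have the same central character.

**Proposition 4.1.** *Let $f_x$ match $f'_x$ for each $x\in S$. Suppose that both have elliptic support for at least one $x\in S$. Then $\operatorname{tr}\mathcal M(f_S)=\operatorname{tr}\mathcal M'(f'_S)$.*

**Proof.** Let $f^S$ be a test function whose component at $u$ is a supercusp form. We compare (G1) for $f_S\otimes f^S$ with (2.2) for $f'_S\otimes f^S$. By the condition on supports, the classes contributing to either sum are indexed by irreducible separable polynomials of degree $n$.

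A polynomial that occurs in $B$ gives equal terms, since both centralizers are $k[\beta]^\times$ and the local orbital integrals agree. If a polynomial does not occur in $B$, then it fails to occur in some $B_x$ with $x\in S$, by the local–global principle for embedding fields of degree $n$ in $B$. Its terms for $GL_n$ then vanish, by the definition of matching. Hence
$$\operatorname{tr}R(f_S\otimes f^S)=\operatorname{tr}R'(f'_S\otimes f^S).$$
Apply this to the projection of an arbitrary $f^S$ on the Bernstein component of $\Pi^S$ at $u$, and use (G3). ∎

For representations $V$ of $G$ and $V'$ of $G'$, both of finite length, write $V\sim V'$ if
$$\operatorname{tr}V(f)=\varepsilon\operatorname{tr}V'(f')\quad\text{for all matching }f,f'.$$
By (L1), this implies $\chi_V(g)=\varepsilon\chi_{V'}(g')$ for all $g\leftrightarrow g'$.

For $\Pi^S$ as above and characters $\eta_w$ of $k_w^\times$ ($w\in T$), put
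$$V=\operatorname{Hom}_{G'_T}\Big(\bigotimes_{w\in T}\eta_w\circ\operatorname{Nrd},\ \mathcal M'\Big).$$
We call such a $V$ a *packet*. By Theorem 3.2 it is a finite, possibly empty, direct sum of irreducible representations of $\bar G'$. By (Z3), all its constituents have the same $\gamma$-factor.

**Proposition 4.2.** *Let $V$ be the packet attached to $\Pi^S$ and $(\eta_w)$.*

*a) If all regular orbital integrals of $f'\in H(G')$ vanish, then $\operatorname{tr}V(f')=0$.*

*b) If $\mathcal M=\pi\otimes\bigotimes_{w\in T}\mathrm{St}(\eta_w)$, then $\pi\sim V$.*

*c) If $\chi_V$ is not identically zero on the elliptic set, then $\mathcal M$ has the form in b), with $\pi\in\mathcal E(G)$.*

**Proof.** For $w\in T$, only finitely many irreducible representations of $G'_w$ occur in $\mathcal M'$. By (L1) there is a function $h'_w$ with elliptic support that has trace $1$ in $\eta_w\circ\operatorname{Nrd}$ and trace $0$ in every other representation of $G'_w$ occurring in $\mathcal M'$. Let $h_w$ be a matching function with elliptic support. For *any* matching $f,f'$ at $v$, Proposition 4.1 gives
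$$\operatorname{tr}\mathcal M(f\otimes h_T)=\operatorname{tr}V(f').$$
Taking $f=0$ proves a). By (L1) and (L5) we have $\operatorname{tr}\mathrm{St}(\eta_w)(h_w)=(-1)^{n-1}$, so b) follows from (2.1).

For c), we put the elliptic support at $v$ instead. Choose matching $f,f'$ with elliptic supports such that $\operatorname{tr}V(f')\neq0$. At each $w\in T$, take on each of the two groups the function $(\eta_w^{-1}\circ\operatorname{Nrd})\,\varphi_{\mathbf 1}$. These two functions match by Theorem 2.4 c).

Since $V\ne0$, every representation at $w$ occurring in $\mathcal M$ or $\mathcal M'$ has central character $\eta_w^n$. So Theorem 2.4 a) applies to its twist by $\eta_w^{-1}$. On $G'_w$, our function therefore picks out $\eta_w\circ\operatorname{Nrd}$, with trace $1$. Proposition 4.1 now shows that $\mathcal M$ is non-zero, say $\mathcal M=\pi\otimes\bigotimes\pi_w$, and that
$$\operatorname{tr}\pi(f)\prod_{w\in T}EP(\mathbf 1,\pi_w\otimes\eta_w^{-1})=\operatorname{tr}V(f')\neq0.$$

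By (L2) and Theorem 2.4 b), neither $\pi$ nor any $\pi_w$ is properly induced. They are generic, so they are essentially square-integrable by (L5). Finally, (L5) and Theorem 2.4 give $EP(\mathbf 1,\cdot)=\pm EP(\mathrm{St},\cdot)$. So $\pi_w=\mathrm{St}(\eta_w)$ by Theorem 2.3. ∎

**Proposition 4.3.** *If $f\in H(\bar G')$ has trace zero in every packet, then $f(1)=0$.*

**Proof.** Take $f_v=f$. For $w\in T$, let $f_w$ be the characteristic function of $O_{B_w}^\times$. Outside $S$, take functions with $f_x(1)\ne0$, the function $f_u$ being a supercusp form. Apply Lemma 2.1 with $\beta_0=1$. The right side of (2.2) is then a non-zero multiple of $f(1)$.

The irreducible representations of $G'_w$ with a non-zero vector fixed by $O_{B_w}^\times$ are unramified characters. So the left side is a sum of multiples of traces of $f$ in packets, and it vanishes. ∎

## 5. Proof of the correspondence

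We prove the following statement, which contains Theorem 1.1.

**Theorem 5.1.** *There is a bijection $\mathbf C:E^2(G)\to E^2(G')$ with $\pi\sim\mathbf C(\pi)$ for all $\pi$. It preserves $\gamma$-factors. The characters of the elements of $E^2(G')$ are linearly independent on the elliptic set. In particular, $\mathbf C$ is the only map satisfying the character identity of Theorem 1.1.*

We argue by induction on $n$, and assume the theorem for all central simple $F$-algebras of smaller degree. The next lemma takes the place of the orthogonality relations.

**Lemma 5.2.** *Let $V\sim V'$ and $W\sim W'$, all four representations being trivial on $\varpi$. Then $EP(V,W)=EP(V',W')$.*

**Proof.** We have $\chi_V=\varepsilon\chi_{V'}$ on corresponding elements. By Theorem 2.4 c), $\varphi_V$ therefore matches $\varepsilon\varphi_{V'}$. Since $W\sim W'$, we get $\operatorname{tr}W(\varphi_V)=\operatorname{tr}W'(\varphi_{V'})$. Now apply Theorem 2.4 a). ∎

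Let $\mathcal E_t$ be the set of $\pi\in\mathcal E(G)$ of the form $\Pi_v$, where $\Pi\subset R$ is irreducible, cuspidal at $u$, and a twist of $\mathrm{St}$ at each of $w_1,\dots,w_t$. Clearly $\mathcal E_n\subset\mathcal E_t$.

**Proposition 5.3.** *For $\pi\in\mathcal E_t$ there is a unique $\mathbf C(\pi)\in\mathcal E(G')$ with $\pi\sim\mathbf C(\pi)$. It is a packet, and it is the only packet $V$ with $\pi\sim V$. The map $\mathbf C:\mathcal E_t\to\mathcal E(G')$ is injective.*

**Proof.** Let $V$ be a packet with $\pi\sim V$. One exists by Proposition 4.2 b).

To a standard parabolic subgroup $P'=M'N'$ of $G'$ with blocks $r_i$ corresponds the standard parabolic subgroup $P=MN$ of $G$ with blocks $dr_i$. We identify $Z_M$ with $Z_{M'}$. We claim that every exponent of $V$ along a proper $P'$ is an exponent of $\pi$ along $P$.

Suppose that $\xi$ is a counterexample with $P'$ minimal. Let $W\ne0$ be the generalized $\xi$-eigenspace in $r_{P'}V$. All constituents of $W$ are cuspidal. Otherwise $V$ would have an exponent extending $\xi$ along some $Q'\subsetneq P'$. By minimality this would be an exponent of $\pi$ along $Q$, and so $\xi$ would be an exponent of $\pi$ along $P$.

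Let $m'\in M'$ have elliptic blocks, and let $m\in M$ correspond to it block by block. Since $\delta_P(zm)=\delta_{P'}(zm')$, (L3) gives
$$\chi_{r_P\pi}(zm)=\varepsilon\chi_{r_{P'}V}(zm')\qquad(z\in z_0Z_M^+).$$
As functions of $z$, both sides are linear combinations of exponents. Distinct characters of $Z_M$ are linearly independent on $z_0Z_M^+$, because the monoid $Z_M^+$ generates $Z_M$. Comparing the coefficients of $\xi$ gives $\chi_W(m')=0$.

But $\chi_W$ is a non-empty sum of products of cuspidal characters of groups of degree less than $n$. This contradicts the linear independence in the induction hypothesis, and proves the claim.

The criterion in (L3) now shows that $V=\bigoplus a_j\pi'_j$ with distinct $\pi'_j\in\mathcal E(G')$. Lemma 5.2 and Theorem 2.3 give
$$1=EP(\pi,\pi)=EP(V,V)=\sum a_j^2.$$
So $V$ is irreducible and belongs to $\mathcal E(G')$.

Finally, let $\pi_i\in\mathcal E(G)$ and $\tau_i\in\mathcal E(G')$ satisfy $\pi_i\sim\tau_i$ for $i=1,2$. The same two results show that $\pi_1=\pi_2$ if and only if $\tau_1=\tau_2$. This gives uniqueness and injectivity. ∎

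**Proposition 5.4.** *The map $\mathbf C:\mathcal E_t\to\mathcal E(G')$ is surjective.*

**Proof.** Let $I$ be its image. Call a packet *null* if its character vanishes on the elliptic set. By Propositions 4.2 and 5.3, every packet is null or belongs to $I$, and every element of $I$ is a packet.

Let $V$ be null. By Theorem 2.4 c), the regular orbital integrals of $\varphi_V$ vanish. By Proposition 4.2 a), $\varphi_V$ then has trace zero in every packet. Hence $EP(V,\tau)=0$ for $\tau\in I$, and $\varphi_V(1)=0$ by Proposition 4.3. Formula (2.3) becomes
$$\sum_{\tau\in\mathcal E(G')\setminus I}\deg(\tau)\,EP(V,\tau)=0.\tag{5.1}$$

Suppose that $\pi'\in\mathcal E(G')\setminus I$. Let $J$ be the set of $\tau\in\mathcal E(G')\setminus I$ having the same $\gamma$-factor as $\pi'$. It is finite by Theorem 3.1 and (L4). Put $f=\sum_{\tau\in J}\deg(\tau)\varphi_\tau$. For any packet $V$,
$$\operatorname{tr}V(f)=\sum_{\tau\in J}\deg(\tau)\,EP(V,\tau).$$

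If $V\in I$, this is zero by Theorem 2.3. Suppose that $V$ is null. An irreducible $\tau$ with $EP(V,\tau)\ne0$ shares its cuspidal support with a constituent of $V$. By (Z2), it then has the common $\gamma$-factor of these constituents. So either every term of the sum vanishes, or the sum contains all the non-zero terms of (5.1). In both cases it is zero.

Proposition 4.3 therefore gives $f(1)=0$. But (2.3) and Theorem 2.3 give $f(1)=\sum_{\tau\in J}\deg(\tau)^2>0$, a contradiction. ∎

**End of the proof of Theorem 5.1.**

*Existence.* First apply Proposition 5.4 to $A=M_n(F)$, for which $t=n$ and $\varepsilon=1$. Every function then matches itself, so $\pi\sim\pi'$ forces $\pi=\pi'$. Hence $\mathcal E_n=\mathcal E(G)$, and therefore $\mathcal E_t=\mathcal E(G)$ for every $t$.

For arbitrary $A$, Propositions 5.3 and 5.4 now give a bijection $\mathcal E(G)\to\mathcal E(G')$ characterized by $\pi\sim\mathbf C(\pi)$. Multiplication by an unramified character preserves matching, and so twisting preserves the relation $\sim$. Thus $\mathbf C$ commutes with the unramified twists that are trivial on $\varpi$. It therefore extends by twisting to a bijection $E^2(G)\to E^2(G')$ with $\pi\sim\mathbf C(\pi)$.

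*Linear independence and uniqueness.* Let $\Delta$ be a central division algebra of degree $n$ over $F$. Composing the bijections for $A$ and for $\Delta$ gives a bijection $E^2(G')\to E^2(\Delta^\times)$. Up to sign, it preserves characters on elliptic elements. Linear independence for $G'$ thus follows from that for $\Delta^\times$, recalled in (L1).

*The $\gamma$-factors.* By twisting, we may assume that $\pi\in\mathcal E(G)$. By construction, $\pi$ and $\mathbf C(\pi)$ are the components at $v$ of automorphic representations that agree outside $S$. At $w\in T$ these have components $\mathrm{St}(\eta_w)$ and $\eta_w\circ\operatorname{Nrd}$. By (Z2) and (Z3), $\gamma(s,\pi)=\gamma(s,\mathbf C(\pi))$ for one choice of $\psi$. The central characters agree, so this holds for every $\psi$. ∎

**Remark 5.5.** The orthogonality and completeness of square-integrable characters on the elliptic set of $G'$ are now consequences of the theorem. The bijection $E^2(G')\to E^2(\Delta^\times)$ reduces them to the Peter–Weyl theorem.

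## 6. Appendix

### 6.1. Proof of Theorem 2.3

We show that $\operatorname{Ext}^i(\tau,\tau')=0$ for $i>0$. Chan ([Ch]) uses a similar argument for graded Hecke algebras. All groups are taken modulo $\varpi^{\mathbb Z}$. We may assume that $\tau$ and $\tau'$ have the same cuspidal support, on a Levi subgroup with $a+1$ blocks.

Let $Y,Y'$ have finite length, and suppose that all constituents of $Y'$ have this cuspidal support. We first prove that
$$\operatorname{Ext}^j(Y,Y')=0\qquad\text{for }j>a.\tag{6.1}$$
This holds for $j\ge r$ by (L6), and we descend on $j$. We may take $Y'$ irreducible. It is then a quotient of some $i_P\rho$, with $\rho$ irreducible and cuspidal on a Levi subgroup $M$ with $a+1$ blocks. By the case $j+1$, applied to the kernel, $\operatorname{Ext}^j(Y,Y')$ is a quotient of
$$\operatorname{Ext}^j(Y,i_P\rho)=\operatorname{Ext}^j_{\bar M}(r_PY,\rho).$$

Let $M^0$ be the subgroup of $M$ on which all blocks have unit norm. The coefficients of $\rho$ have compact support on $M^0$, so $\rho$ is injective as a smooth representation of $M^0$. The last group is therefore $H^j(\bar M/M^0,\operatorname{Hom}_{M^0}(r_PY,\rho))$. It vanishes for $j>a$, because $\bar M/M^0$ is a finitely generated abelian group of rank $a$. This proves (6.1).

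By a theorem of Aubert ([Au, Théorème 3.6]; see also [BBK, §3.2]), there is an exact sequence
$$0\to\tau\to I^1\to\dots\to I^a\to\tau^\#\to0,$$
where $I^j$ is the sum of the $i_Pr_P\tau$ over the standard $P$ with $j+1$ blocks. For proper $P$, passing to contragredients and applying Frobenius reciprocity gives
$$\operatorname{Ext}^*(i_Pr_P\tau,\tau')=\operatorname{Ext}^*_{\bar M}\big(r_P\check\tau',(r_P\tau)^\vee\big).$$

Take $z\in Z_M^+$ with $|z_1|<|z_p|$. By (L3), its eigenvalues have modulus less than $1$ on the first argument and greater than $1$ on the second. So these groups vanish in every degree. Hence
$$\operatorname{Ext}^i(\tau,\tau')\cong\operatorname{Ext}^{i+a}(\tau^\#,\tau'),$$
which is zero for $i>0$ by (6.1). ∎

### 6.2. The support of a cuspidal character

Let $\pi$ be irreducible and cuspidal. Let $g\in G'$, not necessarily regular, have two eigenvalues of different valuations. We recall Deligne's argument that the distribution $\operatorname{tr}\pi$ vanishes near $g$.

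Write $A=A^-\oplus A^0\oplus A^+$, according as the eigenvalues of $\operatorname{Ad}g$ have absolute value greater than, equal to or less than $1$. Choose an $O_F$-lattice $\Lambda=\Lambda^-\oplus\Lambda^0\oplus\Lambda^+$ such that $\operatorname{Ad}g$ maps $\Lambda^0\oplus\Lambda^+$ into itself and $\operatorname{Ad}g^{-1}$ maps $\Lambda^-\oplus\Lambda^0$ into itself. The decomposition of $A$ varies continuously with $g$. So the same lattice $\Lambda$ has these properties relative to every $h$ near $g$.

For large $l$, the set $K=1+\varpi^l\Lambda$ is a group with an Iwahori factorization relative to each such $h$. If $e_K$ is the projector on the $K$-fixed vectors, it follows that
$$(e_K\pi(h)e_K)^i=e_K\pi(h^i)e_K\qquad(i\ge1).$$
The powers $h^i$ leave every set that is compact modulo the centre, so the right side is zero for large $i$. Thus $e_K\pi(h)e_K$ is nilpotent, and $\operatorname{tr}\pi(\mathbf 1_{hK})=0$. As $h$ and $l$ vary, the functions $\mathbf 1_{hK}$ span all test functions supported near $g$. ∎
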